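\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,stmaryrd,enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sits}{\mathbb{S}}
\newcommand{\init}{\square}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}
\newcommand{\lphi}{\underline{\varphi}}
\newcommand{\uphi}{\overline{\varphi}}
\newcommand{\uex}{\overline{E}}
\newcommand{\upr}{\overline{P}}
\newcommand{\ML}{Martin-L\"of}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[From tests to supermartingales via the Snell envelope]{Randomness for interval forecasts: from tests to supermartingales via the Snell envelope}
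\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a result of De Cooman, Persiau and De Bock: for non-degenerate computable interval forecasts, randomness tests and supermartingales lead to the same notion of {\ML} randomness, and to the same notion of Schnorr randomness.
One construction serves in both cases.
We read off a recursive reward from the test, check without any regard for computability that some supermartingale lies above it, and pass to the least such supermartingale.
This one is always lower semicomputable, and it is computable once the reward has been slowed down by a square root.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In recent years, De Cooman and De Bock \cite{CB} have developed a theory of algorithmic randomness in which the forecast for the next binary outcome is an interval of probabilities.
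Their definitions are \emph{martingale-theoretic}: a sequence is random if no suitably effective betting strategy gets rich on it.
De Cooman, Persiau and De Bock \cite{CPB} went on to define \emph{randomness tests} for such forecasts, in the spirit of {\ML} \cite{ML} and Schnorr \cite{Schnorr}.
Their main result says that, for non-degenerate computable forecasting systems, the two approaches agree, for {\ML} as well as for Schnorr randomness.
For precise forecasts, equivalences of this kind go back to Schnorr \cite{Schnorr} and Levin \cite{Levin}.

We give a simpler proof of both equivalences, with the same definitions and under the same hypotheses.
They are Theorems~\ref{thm:ml} and~\ref{thm:schnorr} below.

The difficult half of each is to turn a test into an effective supermartingale.
The argument in Ref.~\cite[Secs.~6 and~8]{CPB}, the only proof of the two equivalences that we know of, builds on work by Vovk and Shen \cite{VS} and by Downey and Hirschfeldt \cite[Thm.~7.1.7]{DH}.
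It attaches a process of conditional upper probabilities to each piece of the test, adds these processes, and shows that effectivity survives the summation.
For a Schnorr test, the summands form a double array whose entries are themselves limits, so three nested approximation errors have to be controlled.

How can this work be avoided?
We add first, and attend to computability only afterwards.
The very definition of upper probability supplies supermartingales for the pieces of a test.
Their sum~\(M\) may be highly non-computable, but its only task is to show that a certain recursive reward~\(g\) lies below \emph{some} supermartingale.
The \emph{least} supermartingale above~\(g\) is then the increasing limit of processes~\(V_k\) obtained by finite backward induction, so it is lower semicomputable.
If \(M\) even lies above~\(\rho g\), where \(\rho\) grows computably with time, then minimality traps this limit between \(V_k\) and \(V_k+M/\rho(k)\), and this single estimate makes it computable.
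We need no conditional upper expectations, no continuity theorem for upper probabilities, no rational-valued supermartingales and no effectively convergent series of supermartingales.

The least supermartingale above a reward is the \emph{Snell envelope} of optimal stopping theory \cite{Snell}.
Versions for sets of probability measures are due to Riedel \cite{Riedel} and, in sequential testing, to Ramdas, Ruf, Larsson and Koolen \cite[Sec.~3.3]{RRLK}.
Giving up some growth in return for computability is also a familiar device: Ref.~\cite[Sec.~8]{CPB} does so by putting weight~\(2^k\) on events of upper probability at most~\(4^{-k}\).
Our contribution is to use the envelope to make a non-effective supermartingale effective, and to reduce both difficult implications to that one step.
For the two easy implications, we follow Ref.~\cite{CPB}, with a small shortcut in the Schnorr case.

Section~\ref{sec:forecasts} introduces the setting and proves three elementary facts about supermartingales, and Section~\ref{sec:computability} fixes our terminology on computability.
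Section~\ref{sec:supermartingales} contains the martingale-theoretic definitions and the envelope construction, and Section~\ref{sec:tests} the test-theoretic definitions.
The two equivalences are proved in Sections~\ref{sec:ml} and~\ref{sec:schnorr}.
Apart from the basic properties of computable reals recalled in Section~\ref{sec:computability}, everything we use is proved here.

\section{Forecasts, supermartingales and upper probabilities}\label{sec:forecasts}

\subsection{Forecasting systems}
Let \(\N\coloneqq\{0,1,2,\dots\}\).
Infinite binary sequences are called \emph{paths} and form the set~\(\Omega\).
Finite ones are called \emph{situations} and form the set~\(\sits\).
We write \(\init\) for the empty situation, \(|s|\) for the length or \emph{depth} of a situation~\(s\), and \(\omega_{1:m}\) for the prefix of length~\(m\) of a path~\(\omega\).
A situation counts as one of its own prefixes.
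For \(S\subseteq\sits\), we let \(\cyl{S}\) be the set of paths with a prefix in~\(S\), and we let
\[
S^{<\ell}\coloneqq\{s\in S\colon|s|<\ell\}
\quad\text{and}\quad
S^{\geq\ell}\coloneqq\{s\in S\colon|s|\geq\ell\}.
\]
A \emph{process} is a map \(\sits\to\R\), and inequalities between processes are meant pointwise.

\begin{definition}[Forecasting system]
A \emph{forecasting system}~\(\varphi\) assigns to each situation~\(s\) a non-empty interval \(\varphi(s)=[\lphi(s),\uphi(s)]\subseteq[0,1]\) of probabilities for the next outcome being~\(1\).
It is \emph{non-degenerate} if \(\uphi(s)>0\) and \(\lphi(s)<1\) for every~\(s\).
\end{definition}

From now on, supermartingales, upper probabilities and tests all refer to a given forecasting system~\(\varphi\), on which we impose conditions only where we say so.

\subsection{Supermartingales}
For a process~\(F\) and a situation~\(s\), let
\[
\uex_s(F)\coloneqq\max_{p\in\{\lphi(s),\uphi(s)\}}\bigl[pF(s1)+(1-p)F(s0)\bigr].
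\]
This is also the maximum over all \(p\in\varphi(s)\), and it is monotone in~\(F\).
A process~\(M\) is a \emph{supermartingale} if \(\uex_s(M)\leq M(s)\) for all \(s\in\sits\).
It is a \emph{test supermartingale} if moreover \(M\geq0\) and \(M(\init)=1\).

The supermartingale condition is a system of non-strict linear inequalities, each involving three values of~\(M\).
It is therefore preserved by sums, non-negative multiples and real-valued pointwise limits.
It is also preserved when we raise the value at~\(\init\).

Non-degeneracy will enter only through the following bound, versions of which appear in Refs.~\cite[Sec.~6.2]{CPB} and~\cite[Lemma~18]{PC}.
Define the process~\(w\) by
\[
w(\init)\coloneqq1,\qquad w(s1)\coloneqq w(s)\uphi(s),\qquad w(s0)\coloneqq w(s)[1-\lphi(s)].
\]

\begin{lemma}\label{lem:bound}
If \(\varphi\) is non-degenerate, then \(w>0\), and every non-negative supermartingale~\(M\) satisfies \(M\leq M(\init)/w\).
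\end{lemma}

\begin{proof}
Positivity is clear.
Since \(M\geq0\), both \(\uphi(s)M(s1)\) and \([1-\lphi(s)]M(s0)\) are at most \(\uex_s(M)\leq M(s)\).
So \(wM\) is non-increasing along every path.
\end{proof}

\subsection{Upper probabilities}
As in Refs.~\cite{CPB,ShV}, the \emph{upper probability} of an event \(G\subseteq\Omega\) with indicator~\(\ind{G}\) is
\begin{multline}\label{eq:upr}
\upr(G)\coloneqq\inf\Bigl\{M(\init)\colon M\text{ is a supermartingale and}\\
\liminf_{m\to\infty}M(\omega_{1:m})\geq\ind{G}(\omega)\text{ for all }\omega\in\Omega\Bigr\}.
\end{multline}
It is evidently monotone in~\(G\).
For events of the form~\(\cyl{S}\), we can dispense with the limit.
The two arguments involved are standard; see Ref.~\cite[App.~A]{CPB}.

\begin{lemma}\label{lem:ville}
For every \(S\subseteq\sits\), \(\upr(\cyl{S})\) is the infimum of \(M(\init)\) over all non-negative supermartingales~\(M\) with \(M\geq1\) on~\(S\).
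\end{lemma}

\begin{proof}
Given such an~\(M\), keep it constant from the first visit to~\(S\) onwards.
The result is a non-negative supermartingale with the same initial value that is eventually at least~\(1\) on every path in~\(\cyl{S}\), so it qualifies in~\eqref{eq:upr}.

Conversely, suppose that \(M\) qualifies in~\eqref{eq:upr} for \(G=\cyl{S}\).
In every situation~\(t\), we have \(\min\{M(t0),M(t1)\}\leq\uex_t(M)\leq M(t)\).
Any situation~\(s\) can therefore be extended to a path~\(\omega\) along which \(M\) is non-increasing from~\(s\) onwards.
Then \(M(s)\geq\liminf_mM(\omega_{1:m})\geq\ind{\cyl{S}}(\omega)\).
So \(M(s)\geq0\), and \(M(s)\geq1\) if \(s\in S\).
\end{proof}

Applied to~\(T/c\), the lemma yields \emph{Ville's inequality} \cite{Ville}: for a test supermartingale~\(T\) and a real \(c>0\),
\begin{equation}\label{eq:ville}
T\geq c\text{ on }S\quad\Longrightarrow\quad\upr(\cyl{S})\leq1/c.
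\end{equation}
It also yields the following form of the classical Borel--Cantelli summation argument.
Nothing in it is assumed or claimed to be effective.

\begin{lemma}\label{lem:count}
Let \(\varphi\) be non-degenerate, and let \((S_i)\) be a countable family of subsets of~\(\sits\) with \(\sum_i\upr(\cyl{S_i})<1\).
Then there is a test supermartingale~\(M\) such that \(M(s)\geq\#\{i\colon s\in S_i\}\) for all \(s\in\sits\).
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:ville} to choose non-negative supermartingales~\(M_i\) with \(M_i\geq1\) on~\(S_i\) and \(\sum_iM_i(\init)\leq1\).
By Lemma~\ref{lem:bound}, \(\sum_iM_i\leq1/w\), so this sum is real-valued, and hence a supermartingale.
Raise its value at~\(\init\) to~\(1\) to obtain~\(M\).
\end{proof}

\section{Computability notions}\label{sec:computability}
Let \(D\) be an effectively encoded countable set, such as \(\sits\) or \(\N\times\sits\).
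A map \(f\colon D\to\R\) is \emph{lower semicomputable} if the set \(\{(d,r)\in D\times\Q\colon f(d)>r\}\) is recursively enumerable, and \emph{upper semicomputable} if \(-f\) is lower semicomputable.
It is \emph{computable} if it is both, or equivalently, if an algorithm can find a rational number within~\(2^{-N}\) of~\(f(d)\) from \(d\) and~\(N\).
Sums, differences, products, maxima and quotients by non-zero numbers can be computed from approximations of their arguments; see Refs.~\cite[Ch.~0]{PR} and~\cite[Ch.~5]{DH} for this background.

If \((k,d)\mapsto f_k(d)\) is computable and \(\sup_kf_k\) is real-valued, then this supremum is lower semicomputable, because \(\sup_kf_k(d)>r\) holds exactly when \(f_k(d)>r\) for some~\(k\).
Likewise, a real-valued infimum \(\inf_kf_k\) is upper semicomputable.

A forecasting system~\(\varphi\) is \emph{computable} if \(\lphi\) and~\(\uphi\) are, in which case \(w\) is computable too.
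A \emph{growth function} is a recursive, non-decreasing and unbounded map \(\rho\colon\N\to\N\).

\section{Randomness defined by supermartingales}\label{sec:supermartingales}
These are the martingale-theoretic notions that the equivalences refer to.

\begin{definition}[{\ML} and Schnorr randomness \cite{CB}]
A path~\(\omega\) is
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item \emph{{\ML} random} for~\(\varphi\) if \(\sup_mT(\omega_{1:m})<\infty\) for every lower semicomputable test supermartingale~\(T\);
\item \emph{Schnorr random} for~\(\varphi\) if \(\limsup_m[T(\omega_{1:m})-\rho(m)]\leq0\) for every computable test supermartingale~\(T\) and every growth function~\(\rho\).
\end{enumerate}
\end{definition}

All the effective supermartingales we need come from the next lemma.
Observe that the supermartingale~\(M\) in its hypothesis is arbitrary.

\begin{lemma}[Envelope Lemma]\label{lem:envelope}
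Let \(\varphi\) be computable, and let \(g\) be a non-negative computable process such that \(g\leq M\) for some test supermartingale~\(M\).
Then there is a test supermartingale \(T\geq g\) that is
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item\label{it:lsc} lower semicomputable;
\item\label{it:comp} computable, if in addition \(\varphi\) is non-degenerate and there is a growth function~\(\rho\) such that \(\rho(|s|)g(s)\leq M(s)\) for all \(s\in\sits\).
\end{enumerate}
\end{lemma}

\begin{proof}
For \(k\in\N\), define the process~\(V_k\) by backward induction on the depth:
\[
V_k(s)\coloneqq
\begin{cases}
0&\text{if }|s|\geq k,\\
\max\{g(s),\uex_s(V_k)\}&\text{if }|s|<k.
\end{cases}
\]
This recursion takes finitely many arithmetic operations and maxima on values of \(g\), \(\lphi\) and~\(\uphi\), so the map \((k,s)\mapsto V_k(s)\) is computable.
By construction, \(V_k\) is a non-negative supermartingale with \(V_k\geq g\) on~\(\sits^{<k}\).
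It is the least one:
\begin{equation}\label{eq:least}
V_k\leq F\text{ for every non-negative supermartingale \(F\) with \(F\geq g\) on }\sits^{<k}.
\end{equation}
Indeed, the inequality is trivial at depths at least~\(k\).
If \(|s|<k\) and it holds in \(s0\) and~\(s1\), then \(V_k(s)\leq\max\{g(s),\uex_s(F)\}\leq F(s)\).

It follows from~\eqref{eq:least} that \(V_k\leq V_{k+1}\leq M\).
So \(V\coloneqq\sup_kV_k=\lim_kV_k\) is a lower semicomputable supermartingale with \(g\leq V\leq M\).
Let \(T\) be \(V\) with its value at~\(\init\) raised to~\(1\).
This proves~\ref{it:lsc}.

For~\ref{it:comp}, take any~\(k\) with \(\rho(k)>0\).
The non-negative supermartingale \(V_k+M/\rho(k)\) lies above~\(g\) everywhere: its first term does so on~\(\sits^{<k}\), and its second term on~\(\sits^{\geq k}\).
By~\eqref{eq:least}, it lies above every~\(V_j\), and hence above~\(V\).
With Lemma~\ref{lem:bound}, we get
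\[
V_k\leq V\leq V_k+\frac{M}{\rho(k)}\leq V_k+\frac{1}{\rho(k)w}.
\]
Since \(\rho(k)\to\infty\), \(V\) is the infimum of the right-hand sides, which are computable uniformly in~\(k\).
So \(V\) is also upper semicomputable.
Hence \(V\) is computable, and so is~\(T\).
\end{proof}

\section{Randomness defined by tests}\label{sec:tests}
For \(A\subseteq\N\times\sits\) and \(n\in\N\), we write \(A_n\coloneqq\{s\in\sits\colon(n,s)\in A\}\).
The following definitions are those of Ref.~\cite[Sec.~5]{CPB}, where a test may also be identified with its sequence of events~\(\cyl{A_n}\).

\begin{definition}[{\ML} and Schnorr tests]
A \emph{{\ML} test} is a recursively enumerable set \(A\subseteq\N\times\sits\) such that \(\upr(\cyl{A_n})\leq2^{-n}\) for all \(n\in\N\).
It is a \emph{Schnorr test} if it is recursive and has a \emph{tail bound}, which is a recursive map \(e\colon\N^2\to\N\) such that
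\[
\upr\bigl(\cyl{A_n}\setminus\cyl{A_n^{<\ell}}\bigr)\leq2^{-k}
\quad\text{for all \(k,n\in\N\) and all \(\ell\geq e(k,n)\)}.
\]
\end{definition}

\begin{definition}[Test randomness]
A path~\(\omega\) \emph{fails} a test~\(A\) if \(\omega\in\bigcap_{n\in\N}\cyl{A_n}\).
It is \emph{{\ML} test random} for~\(\varphi\) if it fails no {\ML} test, and \emph{Schnorr test random} for~\(\varphi\) if it fails no Schnorr test.
\end{definition}

\section{Equivalence of the two versions of {\ML} randomness}\label{sec:ml}

\subsection{From a supermartingale to a test}
This direction needs only Ville's inequality, and no conditions on the forecasts.

\begin{proposition}\label{prop:ml:easy}
For any forecasting system, every {\ML} test random path is {\ML} random.
\end{proposition}

\begin{proof}
Suppose that a lower semicomputable test supermartingale~\(T\) is unbounded on~\(\omega\).
The set \(A\coloneqq\{(n,s)\colon T(s)>2^n\}\) is recursively enumerable, and \(\upr(\cyl{A_n})\leq2^{-n}\) by~\eqref{eq:ville}.
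So \(A\) is a {\ML} test, and \(\omega\) fails it.
\end{proof}

\subsection{From a test to a supermartingale}
Here the reward counts the levels of the test that the path is so far known to have entered.

\begin{proposition}\label{prop:ml:hard}
For a non-degenerate computable forecasting system, every {\ML} random path is {\ML} test random.
\end{proposition}

\begin{proof}
Suppose that \(\omega\) fails a {\ML} test~\(A\), and fix an algorithm that enumerates~\(A\).
Let \(g(s)\) be the number of \(n\geq2\) for which this algorithm lists, within \(|s|\) steps, a pair~\((n,t)\) with \(t\) a prefix of~\(s\).
Then \(g\colon\sits\to\N\) is recursive, and \(g(\omega_{1:m})\to\infty\) because \(\omega\) has a prefix in every~\(A_n\).

Let \(S_n\) be the set of situations with a prefix in~\(A_n\).
Since \(\cyl{S_n}=\cyl{A_n}\), we have \(\sum_{n\geq2}\upr(\cyl{S_n})\leq\frac12\).
Lemma~\ref{lem:count} gives a test supermartingale~\(M\) with
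\[
M(s)\geq\#\{n\geq2\colon s\in S_n\}\geq g(s)\quad\text{for all }s\in\sits.
\]
By Lemma~\ref{lem:envelope}\ref{it:lsc}, there is a lower semicomputable test supermartingale \(T\geq g\).
It tends to infinity on~\(\omega\), so \(\omega\) is not {\ML} random.
\end{proof}

Propositions~\ref{prop:ml:easy} and~\ref{prop:ml:hard} together give the first equivalence.

\begin{theorem}[{\cite[Sec.~6]{CPB}}]\label{thm:ml}
Let \(\varphi\) be a non-degenerate computable forecasting system.
The paths that are {\ML} random for~\(\varphi\) are exactly those that are {\ML} test random for~\(\varphi\).
\end{theorem}

\section{Equivalence of the two versions of Schnorr randomness}\label{sec:schnorr}

\subsection{From a supermartingale to a test}
To obtain a recursive test, it is enough to use a rational approximation of the supermartingale.
The approximation need not be a supermartingale itself.

\begin{proposition}\label{prop:schnorr:easy}
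For any forecasting system, every Schnorr test random path is Schnorr random.
\end{proposition}

\begin{proof}
Suppose that \(\omega\) is not Schnorr random.
Then there are a computable test supermartingale~\(T\) and a growth function~\(\rho\) with \(T(\omega_{1:m})>\rho(m)\) for infinitely many~\(m\).
Take a recursive \(q\colon\sits\to\Q\) with \(T-1\leq q\leq T\), and define the recursive set
\[
A\coloneqq\bigl\{(n,s)\colon q(s)\geq\rho(|s|)-1\geq2^n\bigr\}.
\]
Since \(T\geq2^n\) on~\(A_n\), \eqref{eq:ville} gives \(\upr(\cyl{A_n})\leq2^{-n}\).
Let \(e(k,n)\) be the least~\(\ell\) with \(\rho(\ell)-1\geq2^k\); this map is recursive.
For \(\ell\geq e(k,n)\), we have \(T\geq2^k\) on~\(A_n^{\geq\ell}\), so again by~\eqref{eq:ville},
\[
\upr\bigl(\cyl{A_n}\setminus\cyl{A_n^{<\ell}}\bigr)\leq\upr\bigl(\cyl{A_n^{\geq\ell}}\bigr)\leq2^{-k}.
\]
Thus \(A\) is a Schnorr test.
Finally, \(q(\omega_{1:m})\geq\rho(m)-1\) for infinitely many~\(m\), and \(\rho(m)\to\infty\), so \(\omega\) fails~\(A\).
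\end{proof}

\subsection{From a test to a supermartingale}
This time the reward is paid when the path enters a level of the test.
The tail bound says that late entries are unlikely, so some supermartingale can afford a reward that grows computably with the time of entry.
A computable one can then afford its square root.

\begin{proposition}\label{prop:schnorr:hard}
For a non-degenerate computable forecasting system, every Schnorr random path is Schnorr test random.
\end{proposition}

\begin{proof}
Suppose that \(\omega\) fails a Schnorr test~\(A\) with tail bound~\(e\).
Let \(B_n\) consist of the minimal elements, in the prefix order, of the set
\[
\{s\in\sits\colon|s|\geq n\text{ and \(s\) has a prefix in }A_n\}.
\]
Then \(\cyl{B_n}=\cyl{A_n}\), and \(B_n\) is recursive uniformly in~\(n\).
Since \(s\in B_n\) forces \(n\leq|s|\), the set \(B\coloneqq\bigcup_{n\geq3}B_n\) is recursive, and \(\omega\) has infinitely many prefixes in~\(B\).

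Let \(\ell_k\coloneqq k+\sum_{n<k}e(k,n)\).
We claim that
\begin{equation}\label{eq:late}
\upr\bigl(\cyl{B_n^{\geq\ell_k}}\bigr)\leq2^{-\max\{n,k\}}\quad\text{for all }n,k\in\N.
\end{equation}
For \(n\geq k\), this holds because the event is included in~\(\cyl{A_n}\).
For \(n<k\), any \(s\in B_n^{\geq\ell_k}\) has \(|s|>n\), so by minimality no proper prefix of~\(s\) lies in~\(A_n\).
The event is therefore included in \(\cyl{A_n}\setminus\cyl{A_n^{<\ell_k}}\), and \eqref{eq:late} follows from \(\ell_k\geq e(k,n)\).

Since \(\sum_{n,k\geq3}2^{-\max\{n,k\}}=\sum_{j\geq3}(2j-5)2^{-j}=\frac34\), Lemma~\ref{lem:count} applies to the family \((B_n^{\geq\ell_k})_{n,k\geq3}\).
It gives a test supermartingale~\(M\) such that
\[
M(s)\geq\sigma(|s|)\text{ for all }s\in B,
\quad\text{where }\sigma(m)\coloneqq\#\{k\geq3\colon\ell_k\leq m\}.
\]
The map~\(\sigma\) is non-decreasing and unbounded, and it is recursive because \(\ell_k\geq k\).
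So \(\rho\coloneqq\lfloor\sqrt{\sigma}\rfloor\) is a growth function.

Define the recursive reward~\(g\) by \(g(s)\coloneqq\rho(|s|)\) for \(s\in B\) and \(g(s)\coloneqq0\) otherwise.
Since \(\rho\leq\rho^2\leq\sigma\), we have \(g(s)\leq\rho(|s|)g(s)\leq M(s)\) for all~\(s\).
By Lemma~\ref{lem:envelope}\ref{it:comp}, there is a computable test supermartingale \(T\geq g\).
Then \(T(\omega_{1:m})\geq\rho(m)\) for infinitely many~\(m\), whence
\[
\limsup_{m\to\infty}\bigl[T(\omega_{1:m})-\lfloor\rho(m)/2\rfloor\bigr]=\infty.
\]
As \(\lfloor\rho/2\rfloor\) is a growth function, \(\omega\) is not Schnorr random.
\end{proof}

Propositions~\ref{prop:schnorr:easy} and~\ref{prop:schnorr:hard} together give the second equivalence.

\begin{theorem}[{\cite[Sec.~8]{CPB}}]\label{thm:schnorr}
Let \(\varphi\) be a non-degenerate computable forecasting system.
The paths that are Schnorr random for~\(\varphi\) are exactly those that are Schnorr test random for~\(\varphi\).
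\end{theorem}

\section{Conclusion and further questions}\label{sec:conclusion}
Both equivalences come down to the minimality property~\eqref{eq:least} of a finite backward induction.
The proof also shows what each hypothesis is for.
Computability of the forecasts is used only in the Envelope Lemma.
Non-degeneracy is used only through Lemma~\ref{lem:bound}, to keep a sum finite and to replace the non-effective~\(M\) by the computable bound~\(1/w\).
It cannot simply be dropped, as the counterexample in Ref.~\cite[Sec.~6.2]{CPB} shows.

We have not revisited the further results of Ref.~\cite{CPB} on uniform randomness and universal tests, on which the equivalences do not depend.
Nor have we considered the prequential setting of Refs.~\cite{VS,PC}, where forecasts are announced along the way instead of being fixed in advance.
It would be interesting to know whether envelopes lead to similarly short arguments there.

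\end{document}
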